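\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}

\newcommand{\xhdr}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\tmM}{\widetilde{\mathcal{M}}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\oV}{\overline{V}}
\newcommand{\lnd}{S^{\mathtt{lnd}}}

\title{Cheaper Search and Social Learning:\\A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the model of agentic markets of \citet{lucier2026}, consumers arrive one at a time, run costly pass/fail checks on firms, and leave the results for their successors. The main theorem of that paper says that lowering the costs weakly enlarges the set of firms that the market learns and weakly raises long-run consumer utility, almost surely under a coupling. We give a short, self-contained proof. One counting inequality solves the consumer's problem, without Weitzman's theorem, induction, or an exchange argument. Comparing two markets then amounts to ordering two stopping times of one sequence, and needs no convergence theorem for posteriors. The same argument proves their theorem on more informative search and removes its restriction to a single inspection cost.
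\end{abstract}

\section{Introduction}

When consumers hand their shopping to AI agents, it becomes cheaper to check whether a firm suits them. Each check leaves a record, and later consumers use these records to decide whom to approach. \citet{lucier2026} model this loop and ask what a fall in search costs does to the market in the long run.

A single consumer with given beliefs can only gain. But she may now inspect different firms, so her successors inherit different beliefs, and a firm with a few unlucky records may never be approached again. The main theorem of \citet[Theorem~5.1]{lucier2026} says that these indirect effects do no harm. The two markets can be coupled so that the cheaper one learns every firm that the costlier one learns, and delivers at least as much utility in the limit.

To see the main step of our proof, take a household looking for a moving company. Asking a company about the date costs $1$, and a follow-up survey of the furniture costs $3$. Each check passes half the time. Whatever the household's strategy, at most a quarter of its inquiries and half of its surveys end in a hire, in expectation. Search therefore costs at least $4\cdot1+2\cdot3=10$ per hire. It costs exactly $10$ per hire if the household never walks away from a company that is still passing. So search acts as a surcharge on the price, and it only remains to buy from the best suitable firm.

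\xhdr{Our contribution} is a simpler proof of the theorem, with the same hypotheses and conclusions. It uses no result of \citet{lucier2026} and no theorem about index policies.

\xhdr{Optimal search.}
The longest part of the original proof identifies the consumer's policy. It enlarges the model to allow firm-specific depths and costs and an outside option. It then handles policies that never return to a firm by reduction to the theorem of \citet{weitzman1979}, and reaches all other policies by an induction on the number of screens with an exchange argument. The surcharge inequality replaces all of these steps. It also gives a formula for the optimal utility that is visibly monotone in the costs and in the set of firms.

\xhdr{Learning and comparative statics.}
The original proof next shows that each firm is either learned or abandoned, using the law of large numbers and the consistency of Bayesian posteriors, and compares the markets through this dichotomy. We only count visits. Beliefs about a firm move along one sequence, the same in both markets, and the cheaper market stops no earlier. There is no need to know whether that sequence converges.

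\xhdr{Roadmap.}
Section~\ref{sec:model} recalls the model, Section~\ref{sec:search} solves the consumer's problem, and Section~\ref{sec:learning} counts visits. Section~\ref{sec:compare} states the main theorem and its extension to more informative search, and Section~\ref{sec:discussion} concludes. The whole proof of the main theorem is in Appendices~\ref{app:search}, \ref{app:visits} and~\ref{app:main}.

\xhdr{Related Work.}
The model, the index policy, Theorem~\ref{thm:main} and Lemma~\ref{lem:limit} are due to \citet{lucier2026}, whose proof is the only earlier one we know. We keep their idea of coupling markets by a firm's successive observations rather than by rounds. Their appendices also contain the stopping rule of Lemma~\ref{lem:visits} and the observation behind it, that all of a firm's rivals may fail. Drawing observations in advance is the standard reward tape of bandit theory \citep{slivkins2019}, used for myopic social learning by \citet{banihashem2023}.

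Charging inspection costs to the item selected is the method of \citet{kleinberg2016}, who build on \citet{weber1992}. The resulting view of search as a static choice also appears in \citet{armstrong2017} and \citet{choi2018}, and \citet{lucier2026} use it to study pricing with a single inspection cost. \citet{choi2026} gives a recent inductive proof of Weitzman's rule. The charging method extends to multi-stage inspection; see \citet[Appendix~G]{kleinberg2016}, \citet{gupta2019} and \citet{bowers2024}. Those treatments attach an index to every partially inspected state. To use them here, one would need the general theorem, then a computation of these indices, then a check that a pass never makes the policy switch firms. Our inequality is a direct form of the charging argument for pass/fail screens, and needs none of the three. Finishing one alternative before starting the next is also known to be optimal for testing and-or trees of depth two \citep{boros2000,greiner2002}.

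\section{Model and Preliminaries}
\label{sec:model}

We work in the model of \citet[Section~2]{lucier2026}.

\xhdr{Consumers and firms.}
There are $m$ firms, with prices $P_j\ge0$. Consumers $i=1,2,\dots$ have private values $V_i\ge0$, drawn i.i.d.\ from a distribution $\mD$ with bounded support. Let $\oV$ be the largest point of the support. Each pair $(i,j)$ has a vector $f_{ij}$ of $r$ pass/fail \emph{screens}. These vectors are independent of one another and of the values, and the law of $f_{ij}$ depends only on $j$. Screen $k$ of firm $j$ passes with probability $\pi_{jk}\in(0,1)$ given that its earlier screens pass. A consumer buys from at most one firm. She pays its price, and receives $V_i$ if all $r$ of its screens pass.

\xhdr{Search and feedback.}
The first $L\in[r]$ screens of each firm can be inspected, in order, at finite costs $c_1,\dots,c_L\ge0$. We call $L$ the \emph{depth}, and say that a firm \emph{fits} if these $L$ screens pass. A search policy may move between firms freely and stop at any time, but may buy only from a firm whose first $L$ screens it has inspected. The utility $U_i$ is the value received, less the price and inspection costs paid. Each consumer maximizes her expected utility, and declines to inspect or buy when indifferent. Her inspections and their outcomes are added to the public history $H_i$. So is her purchase, together with its first failed screen, if any.

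\xhdr{Beliefs.}
Consumers do not know the $\pi_{jk}$, and start from independent priors $\mP_{jk}$ on $(0,1)$. A \emph{market} $\mM$ consists of all the data above, including true parameters $\pi_{jk}$ in the supports of their priors. Almost-sure statements refer to a fixed market.

Actions depend on the parameters only through earlier observations, and under the policy below nobody inspects past a failure. By Bayes' rule the posterior is therefore a product measure, with marginals proportional to
\begin{equation}\label{eq:bayes}
x^{s_{jk}}(1-x)^{t_{jk}}\,\mP_{jk}(dx),
\end{equation}
where $s_{jk}$ and $t_{jk}$ count the revealed passes and failures of screen $k$ of firm $j$. From a consumer's point of view, then, the firms are independent, and their conditional pass probabilities are the posterior means.

\xhdr{Long-term outcomes.}
Firm $j$ is \emph{learned} if the posterior on $\pi_j=(\pi_{jk})_k$ converges weakly to the point mass at the truth. Let $\lnd(\mM)$ be the random set of learned firms. Let $U^*(S)$ be the optimal expected utility of a consumer with value $V\sim\mD$ who knows the parameters and is confined to the firms in $S$. The \emph{limit consumer utility} is $U(\mM):=U^*(\lnd(\mM))$.

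\section{Optimal Search by Counting}
\label{sec:search}

Consider one consumer with value $v$, facing a set $S$ of independent firms with conditional pass probabilities $p_{jk}\in(0,1)$. The \emph{index} of firm $j$ is
\begin{equation}\label{eq:index}
\sigma_j=\sigma_j(p_j,v):=v\prod_{k>L}p_{jk}-P_j-\sum_{k\le L}\frac{c_k}{p_{jk}\cdots p_{jL}}.
\end{equation}
The sum is the surcharge from the introduction. To \emph{visit} a firm is to inspect its screens until one fails or the first $L$ have passed, and in the latter case to buy.

\begin{algo}\label{alg}
Visit the firms of positive index in decreasing order of index, stopping at the first purchase. Equal indices may be ordered arbitrarily.
\end{algo}

Let $F_j$ be the indicator that firm $j$ fits. Write $x^+=\max(x,0)$, and read an empty maximum as $0$.

\begin{theorem}\label{thm:search}
Algorithm~\ref{alg} is optimal among all search policies and respects the tie-breaking convention. Its expected utility is $\E[\max_{j\in S}F_j\sigma_j^+]$.
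\end{theorem}

The proof, in Appendix~\ref{app:search}, is the moving-company calculation. As in \citet{lucier2026}, each consumer runs Algorithm~\ref{alg} with $p$ equal to her posterior means. Taking $p=\pi$ instead gives
\begin{equation}\label{eq:value}
U^*(S)=\E\Big[\max_{j\in S}F_j\,\sigma_j(\pi_j,V)^+\Big].
\end{equation}

\section{Visits and Learning}
\label{sec:learning}

A visit makes public the firm's screens up to the first failure, or all $r$ screens if none fails. This feedback is the same whatever the costs and the depth.

Give each firm $j$ an independent \emph{tape} $X_j(1),X_j(2),\dots$ of i.i.d.\ copies of its screen vector. Let $n_{ij}$ be the number of visits to $j$ before round $i$, and let consumer $i$ face the screens $X_j(n_{ij}+1)$. Nothing before round $i$ depends on the unread entries. Given the past, these $m$ vectors are thus independent with their true laws, so the history has the correct distribution.

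Let $\mu_j(n)$ be the posterior on $\pi_j$ after seeing each of $X_j(1),\dots,X_j(n)$ up to its first failure, and let $p_j(n)$ be its mean. These sequences depend only on the tape and the prior. By \eqref{eq:bayes}, consumer $i$'s belief about firm $j$ is $\mu_j(n_{ij})$. Define
\[
\tau_j:=\inf\{n\ge0:\ \sigma_j(p_j(n),\oV)\le0\},\qquad\text{with }\inf\emptyset=\infty.
\]

\begin{lemma}\label{lem:visits}
Almost surely, each firm $j$ is visited exactly $\tau_j$ times.
\end{lemma}

This is all that the comparison of markets needs. We include the next lemma only to justify the name of $U(\mM)$; no other proof uses it. Both lemmas are proved in Appendix~\ref{app:learning}.

\begin{lemma}[{\citealp[Lemma~4.3]{lucier2026}}]\label{lem:limit}
Almost surely, $\E[U_i\mid H_{i-1}]\to U(\mM)$.
\end{lemma}

\section{The Impact of Cheaper Search}
\label{sec:compare}

We now compare two markets $\mM$ and $\tmM$, marking the quantities of the second with a tilde.

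\begin{theorem}[{\citealp[Theorem~5.1]{lucier2026}}]\label{thm:main}
Let $\mM$ and $\tmM$ differ only in their inspection costs, with $\tilde c_k\le c_k$ for all $k\le L$. Their histories can be coupled so that, almost surely,
\[
\lnd(\tmM)\supseteq\lnd(\mM)\qquad\text{and}\qquad U(\tmM)\ge U(\mM).
\]
\end{theorem}

The coupling runs both markets on the same tapes. Lower costs raise every index, which delays every $\tau_j$ and increases \eqref{eq:value}. Appendix~\ref{app:main} gives the proof.

\subsection{More Informative Search}

Deeper inspection is handled in the same way, provided that no visit becomes more expensive.

\begin{theorem}\label{thm:deeper}
The conclusions of Theorem~\ref{thm:main} hold whenever $\mM$ and $\tmM$ differ only in depth and costs, with $\tilde L\ge L$ and
\begin{equation}\label{eq:cumulative}
\sum_{h\le k}\tilde c_h\ \le\sum_{h\le\min(k,L)}c_h\qquad\text{for all }k\le\tilde L.
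\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:deeper}. Theorem~5.4 of \citet{lucier2026}, on informativeness with transcripts, is the case in which both cost vectors are $(c,0,\dots,0)$. Condition \eqref{eq:cumulative} also allows several positive costs, and lets a later screen become more expensive if savings on earlier screens pay for it.

\section{Discussion}
\label{sec:discussion}

The proof rests on two features of the model. One failed screen rules a firm out, which gives the surcharge its closed form. And the feedback from a visit does not depend on the search technology, which lets two markets share the sequences $\mu_j(n)$. If the market sees only whether an inspection passed as a whole, then a change of depth changes these sequences. That is the setting of the counterexample in \citet[Proposition~5.6]{lucier2026}. We have not revisited their extensions to endogenous depth and prices.

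\appendix

\section{Proof of Theorem~\ref{thm:search}: Optimal Search}
\label{app:search}

\begin{proof}
Fix any policy. Let $B_j$ indicate that firm $j$ fits and the consumer buys from it. For $k\le L$, let $I_{jk}$ indicate that she inspects screen $k$ of firm $j$ after seeing its earlier screens pass. When she makes that inspection, those passes are all she knows about $j$, so $j$ fits with conditional probability $p_{jk}\cdots p_{jL}$. Since $B_j\le I_{jk}F_j$,
\begin{equation}\label{eq:count}
\E[B_j]\ \le\ \E[I_{jk}F_j]\ =\ p_{jk}\cdots p_{jL}\;\E[I_{jk}].
\end{equation}
Inspecting or buying from a firm that has already failed contributes at most $0$ to her utility $U$. Hence
\[
\E[U]\ \le\ \sum_{j\in S}\Big(\Big(v\prod_{k>L}p_{jk}-P_j\Big)\E[B_j]-\sum_{k\le L}c_k\,\E[I_{jk}]\Big)
\ \le\ \E\Big[\sum_{j\in S}\sigma_jB_j\Big]
\ \le\ \E\Big[\max_{j\in S}F_j\sigma_j^+\Big].
\]
The second inequality is \eqref{eq:count}, and the third holds because $B_j\le F_j$ and $\sum_jB_j\le1$.

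Algorithm~\ref{alg} makes all three inequalities tight. It spends nothing on a firm that has failed. It buys from any fitting firm that it starts to inspect, so $B_j=I_{jk}F_j$. And it buys from a fitting firm of largest positive index if there is one, and otherwise buys nothing. This proves optimality and the formula.

For the tie-breaking convention, consider any step of a visit to $j$, and let $b>0$ be the current probability that $j$ fits. Dropping $j$ yields at most the optimal utility $W$ of the unvisited firms. By the formula $W<\sigma_j$, since those firms have index at most $\sigma_j$ and may all fail. Carrying on yields at least $b\sigma_j+(1-b)W>W$, since costs already paid only remove terms from the sum in \eqref{eq:index}. So each inspection or purchase is strictly better than dropping the firm.
\end{proof}

\section{Proofs from Section~\ref{sec:learning}: Visits and Learning}
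\label{app:learning}

\subsection{Proof of Lemma~\ref{lem:visits}}
\label{app:visits}

\begin{proof}
After $\tau_j$ visits, the index of $j$ is non-positive for every value $v\le\oV$, so there are no more visits.

Conversely, condition on the past at a round when $j$ has had $n$ visits and $\sigma_j(p_j(n),\oV)>0$. The index is continuous in $v$ and $\oV$ is in the support of $\mD$, so $\delta:=\Pr_{V\sim\mD}[\sigma_j(p_j(n),V)>0]$ is positive. Beliefs about $j$ stay fixed until its next visit. A consumer who gives $j$ a positive index visits it whenever every other firm fails its first screen. So the probability that $t$ more rounds pass without a visit is at most
\[
\Big(1-\delta\prod_{h\ne j}(1-\pi_{h1})\Big)^t\ \longrightarrow\ 0 .
\]
There are countably many rounds, so almost surely the number of visits never stalls below $\tau_j$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:limit}}

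\begin{proof}
First, $\mu_j(n)$ converges almost surely to the point mass at $\pi_j$. This is classical \citep{freedman1963}, and we recall the argument. A visit has $r+1$ possible outcomes. The map from the parameters to the law $\theta$ of the outcome is a homeomorphism from $(0,1)^r$ onto the open simplex. The empirical law $\hat\theta_n$ of the first $n$ outcomes tends almost surely to the true law $\theta^*$, and the likelihood of $\theta$ is proportional to $\exp(-n\,\mathrm{KL}(\hat\theta_n\|\theta))$. Fix $\varepsilon>0$. For large $n$, the divergence is at least $\varepsilon^2/4$ on $\{\theta:\|\theta-\theta^*\|_1\ge\varepsilon\}$, by Pinsker's inequality $\mathrm{KL}(\theta'\|\theta)\ge\frac12\|\theta'-\theta\|_1^2$. By continuity it is at most $\varepsilon^2/8$ on a fixed neighborhood of $\theta^*$, which has positive prior mass. So the first set has posterior mass $O(e^{-n\varepsilon^2/8})$.

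By Lemma~\ref{lem:visits}, every firm outside $S:=\lnd(\mM)$ therefore has $\tau_j<\infty$, and from some round on its index is non-positive for all values. Each later consumer works through one of the finitely many ordered lists $\alpha$ of distinct firms in $S$, visiting until one fits. The expected utility $u_\alpha(p,v)$ of a list is a polynomial. Consumer $i$'s posterior means $p^i$ converge to $\pi$ on $S$, so
\[
\varepsilon_i:=\max_\alpha\max_{0\le v\le\oV}|u_\alpha(p^i,v)-u_\alpha(\pi,v)|\longrightarrow0 .
\]
Her list maximizes $u_\alpha(p^i,v)$, so its true expected utility is within $2\varepsilon_i$ of $\max_\alpha u_\alpha(\pi,v)$. By Theorem~\ref{thm:search}, the average of this maximum over $v\sim\mD$ is $U^*(S)$.
\end{proof}

\section{Proofs from Section~\ref{sec:compare}: Comparing Markets}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{app:main}

\begin{proof}
Run both markets on the same values and tapes. They share the sequences $\mu_j(n)$, and \eqref{eq:index} gives $\tilde\sigma_j\ge\sigma_j$ pointwise. Hence $\tilde\tau_j\ge\tau_j$.

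Let $j$ be learned in $\mM$, and apply Lemma~\ref{lem:visits} to both markets. If $\tau_j=\infty$, then $\tilde\tau_j=\infty$, and both markets run through the whole sequence $\mu_j(0),\mu_j(1),\dots$. If $\tau_j<\infty$, then $\mu_j(\tau_j)$ is already the point mass at $\pi_j$; market $\tmM$ reaches this belief too, and Bayes' rule never changes it. Either way $j$ is learned in $\tmM$.

Finally, \eqref{eq:value} is non-decreasing in the set $S$ and in each index, so $U(\tmM)\ge U(\mM)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:deeper}}
\label{app:deeper}

\begin{proof}
Fix $p$ and $v$, and put $a_j:=p_{j1}\cdots p_{jL}$. Let $K$ be the first failed screen of firm $j$, with $K=\infty$ if there is none. A visit to $j$ pays
\[
v\,\mathbf 1\{K=\infty\}-P_j\,\mathbf 1\{K>L\}-\sum_{h\le\min(K,L)}c_h ,
\]
which has mean $a_j\sigma_j$. By $\tilde L\ge L$ and \eqref{eq:cumulative}, this payoff is at least as large in $\tmM$ for every $K$. Thus $\tilde a_j\tilde\sigma_j\ge a_j\sigma_j$. In particular, an index that is positive in $\mM$ is positive in $\tmM$. On common tapes this gives $\tilde\tau_j\ge\tau_j$, and $\lnd(\tmM)\supseteq\lnd(\mM)$ follows as in Appendix~\ref{app:main}.

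For utility, take $p=\pi$ and use the same screens at both depths. The firms are independent and $\tilde F_j\le F_j$, so $\E[\tilde F_j\mid F]=F_j\tilde a_j/a_j$, where $F=(F_1,\dots,F_m)$. For any set $S$,
\[
\E\Big[\max_{j\in S}\tilde F_j\tilde\sigma_j^+\ \Big|\ F\Big]
\ \ge\ \max_{j\in S}F_j\,\frac{\tilde a_j}{a_j}\,\tilde\sigma_j^+
\ \ge\ \max_{j\in S}F_j\sigma_j^+ .
\]
Averaging over $F$ and $v$ gives $\tilde U^*(S)\ge U^*(S)$. Since $\tilde U^*$ is non-decreasing in $S$, we conclude that $U(\tmM)\ge U(\mM)$.
\end{proof}

\end{document}
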